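\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\z}{$\cdot$}

\title{A Simple Lower Bound for Proportionally Fair Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In proportionally fair clustering, $k$ centers are selected to serve $n$ agents in a metric space. A selection is in the \emph{$\alpha$-core} if no $n/k$ agents can all shorten their distance by a factor of more than $\alpha$ by moving to a common center. The best known lower bound, due to \citet{CDO26}, is an instance whose $\alpha$-core is empty for every $\alpha<2.1508$. It is built from a $37$-center instance whose distances are computed by a linear programming solver. We give a short proof that can be checked by hand, with the slightly better constant $2.151$. Our construction is the shortest-path metric of an explicit bipartite graph with $15$ centers and a threefold symmetry. The short edges of this graph form a matching, and sorting paths by their number of short edges reduces the verification to a few sums of integers.
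\end{abstract}

\section{Introduction}

When the points of a clustering problem are people, a low total cost does not ensure that every large group is served well. \citet{ChenEtal2019} therefore proposed that any $n/k$ of the $n$ agents should have a claim to one of the $k$ centers. A clustering is in the $\alpha$-core if no group of this size can name a center that all its members prefer to the clustering by a factor of more than $\alpha$. They proved that the $(1+\sqrt2)$-core is never empty, and that no factor below $2$ can be guaranteed.

\citet{CDO26} recently showed that $2$ is not the right answer. They gave an explicit instance for the lower bound $2.1019$, and a computer-assisted proof of their main result, the lower bound $2.1508$. For the latter, they list $37$ coalitions of $37$ weighted agents, and then solve linear programs in the $37^2$ agent--center distances to find a metric in which all these coalitions deviate. We know of no other proof of that bound.

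\subsection{Our Contributions}

We give a self-contained proof that needs no computer.

\begin{theorem}\label{thm:main}
Some clustering instance has an empty $\alpha$-core for all $\alpha<2.151$.
\end{theorem}

This implies Theorem~1.1 of \citet{CDO26}. The gain in the constant is marginal, and our contribution is the simpler argument. We arrange $15$ centers in a cycle, join each of them by edges to a majority of the agents, and measure distances along shortest paths. The triangle inequality is then automatic. All that remains is to show that an agent joined to one center has no short path to the preceding center. The only paths that need attention have three edges, and Lemma~\ref{lem:paths} deals with them in about a page.

\subsection{Related Work}

\paragraph{Bounds for the core.}
For general metrics, the factor $1+\sqrt2$ of \citet{ChenEtal2019} is still the best known upper bound. A factor of $2$ is achievable in Euclidean space \citep{MS20}, and also whenever the location of every agent is an admissible center \citep{CDO26b}.

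\paragraph{Selecting a single center.}
Choosing one point that no majority can improve on by a given factor is the $\beta$-plurality problem \citep{ABGH20,FF20}. \citet{KP25} related it to clustering under the Droop quota, and proposed it as a route to better bounds for the core.

\paragraph{Ideas taken from earlier work.}
Our proof keeps the outline of \citet{CDO26}: find a cycle of majority deviations for $k=1$, and then take many copies. Lemma~\ref{lem:copies} is a special case of their Theorem~3.1, and we include its short proof. They also extend agent--center distances to a metric by shortest paths. Their $37$-center instance suggested letting each agent join roughly every second coalition, and two consecutive ones exactly once. What is new here is the symmetric $15$-center instance and its analysis, which replace the linear programs.

\section{Preliminaries}

\paragraph{Clustering instances.}
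An \emph{instance} $I=(N,C,d,k)$ has a set $N$ of $n$ agents, a finite set $C$ of centers, a pseudometric $d$ on $N\cup C$, and a positive integer $k\le |C|$. Several agents may share a location. A \emph{clustering} is a set $X\subseteq C$ of size $k$, and it gives agent $v$ the \emph{loss} $\ell_v(X)=\min_{c\in X}d(v,c)$.

\paragraph{The core and the Droop core.}
Let $\alpha\ge1$. Agent $v$ \emph{$\alpha$-deviates} from $X$ to a center $y$ if $\alpha\cdot d(v,y)<\ell_v(X)$. The \emph{$\alpha$-core} consists of the clusterings from which no group of at least $n/k$ agents (the \emph{Hare quota}) $\alpha$-deviates to a common center. For the \emph{$\alpha$-Droop core}, the same is required of all groups of more than $n/(k+1)$ agents. When $k=1$, these groups are the strict majorities.

\section{From the Droop Quota to the Hare Quota}

We first recall why it is enough to defeat every single center by a majority.

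\begin{lemma}\label{lem:copies}
Let $I$ be an instance with $2q-1$ agents, at least two centers, and $k=1$. There is an instance $I'$ whose $\alpha$-core is empty for every $\alpha$ for which the $\alpha$-Droop core of $I$ is empty.
\end{lemma}

\begin{proof}
Let $D$ be the largest distance in $I$. Form $I'$ from $q$ copies of $I$, with distance $D$ between any two points in different copies. This preserves the triangle inequality. Ask for $2q-1$ centers, so that the Hare quota is $q$.

Any clustering $X$ of $I'$ has at most one center in some copy. Let $c$ be this center, or an arbitrary center of the copy if $X$ has none there. Every agent $v$ of the copy has $\ell_v(X)\ge d(v,c)$. If the $\alpha$-Droop core of $I$ is empty, then at least $q$ of these agents $\alpha$-deviate from $\{c\}$ to a common center. They also $\alpha$-deviate to it from $X$.
\end{proof}

\section{A Deviation Cycle with Fifteen Centers}

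\subsection{The Instance}

Let $G$ be the bipartite graph on \emph{sites} $a_0,\dots,a_{14}$ and centers $c_0,\dots,c_{14}$ given in Table~\ref{tab:graph}. Indices are taken modulo $15$, and $\lambda(i,t)$ denotes the length of the edge $a_ic_t$. The first five rows determine the table, since adding $5$ to all indices is a symmetry of $G$. The \emph{type} of $a_i$ is $i\bmod5$.

We place $39$, $11$, $1$, $12$ and $4$ agents at each site of type $0$, $1$, $2$, $3$ and $4$, respectively. This gives $3\cdot67=201$ agents. The graph is connected because each $a_i$ is adjacent to $c_{i-1}$ and $c_i$. Let $d$ be its shortest-path distance, and let $I$ be the resulting instance with $k=1$.

\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccc|ccccc|ccccc}
 & $c_0$&$c_1$&$c_2$&$c_3$&$c_4$ & $c_5$&$c_6$&$c_7$&$c_8$&$c_9$ & $c_{10}$&$c_{11}$&$c_{12}$&$c_{13}$&$c_{14}$\\
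\hline
$a_0$ & \textbf{508}&\z&945&\z&945 & \z&945&\z&1000&\z & 1042&\z&1000&\z&1093\\
$a_1$ & 1042&\textbf{484}&\z&\z&1000 & \z&1000&\z&1000&\z & \z&890&\z&1000&\z\\
$a_2$ & \z&861&\textbf{400}&\z&\z & \z&\z&1000&\z&\z & \z&\z&1000&\z&\z\\
$a_3$ & 1042&\z&1042&\textbf{484}&\z & \z&1000&\z&1000&\z & \z&925&\z&1000&\z\\
$a_4$ & \z&890&\z&1000&\textbf{464} & \z&\z&1000&\z&1000 & \z&\z&1000&\z&1000\\
\hline
$a_5$ & 1042&\z&1000&\z&1093 & \textbf{508}&\z&945&\z&945 & \z&945&\z&1000&\z\\
$a_6$ & \z&890&\z&1000&\z & 1042&\textbf{484}&\z&\z&1000 & \z&1000&\z&1000&\z\\
$a_7$ & \z&\z&1000&\z&\z & \z&861&\textbf{400}&\z&\z & \z&\z&1000&\z&\z\\
$a_8$ & \z&925&\z&1000&\z & 1042&\z&1042&\textbf{484}&\z & \z&1000&\z&1000&\z\\
$a_9$ & \z&\z&1000&\z&1000 & \z&890&\z&1000&\textbf{464} & \z&\z&1000&\z&1000\\
\hline
$a_{10}$ & \z&945&\z&1000&\z & 1042&\z&1000&\z&1093 & \textbf{508}&\z&945&\z&945\\
$a_{11}$ & \z&1000&\z&1000&\z & \z&890&\z&1000&\z & 1042&\textbf{484}&\z&\z&1000\\
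$a_{12}$ & \z&\z&1000&\z&\z & \z&\z&1000&\z&\z & \z&861&\textbf{400}&\z&\z\\
$a_{13}$ & \z&1000&\z&1000&\z & \z&925&\z&1000&\z & 1042&\z&1042&\textbf{484}&\z\\
$a_{14}$ & \z&\z&1000&\z&1000 & \z&\z&1000&\z&1000 & \z&890&\z&1000&\textbf{464}
\end{tabular}
\caption{The edge lengths of $G$. A dot marks a non-edge, and short edges are in bold. The last ten rows are shifts of the first five, printed for ease of checking.}
\label{tab:graph}
\end{table}

Let $S_t=\{i: a_ic_t\text{ is an edge}\}$. The agents at these sites will deviate from $c_{t-1}$ to $c_t$. We first check that they form a majority.

\begin{lemma}\label{lem:majority}
For every $t$, the sites $a_i$ with $i\in S_t$ hold exactly $101$ agents.
\end{lemma}

\begin{proof}
By symmetry, it suffices to read off the first five columns:
\begin{align*}
S_0&=\{0,1,3,5\}, & 39+11+12+39&=101,\\
S_1&=\{1,2,4,6,8,10,11,13\}, & 11+1+4+11+12+39+11+12&=101,\\
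S_2&=\{0,2,3,5,7,9,12,14\}, & 39+1+12+39+1+4+1+4&=101,\\
S_3&=\{3,4,6,8,10,11,13\}, & 12+4+11+12+39+11+12&=101,\\
S_4&=\{0,1,4,5,9,14\}, & 39+11+4+39+4+4&=101.\qedhere
\end{align*}
\end{proof}

\subsection{The Lower Bound}

Call the edges $a_ic_i$ \emph{short} and all other edges \emph{long}. The short edges form a matching and have length at least $400$. The long edges have length at least $861$.

The following rough calculation explains the design. Suppose that long edges had length $1$ and short edges had length $1/\alpha$. For a long edge $a_ic_t$, we would want every path from $a_i$ to $c_{t-1}$ to be longer than $\alpha$. A three-edge path with one short edge has length $2+1/\alpha$, which is enough for all $\alpha<1+\sqrt2$. With two short edges it has length $1+2/\alpha$, which is enough only for $\alpha<2$. The graph is chosen so that, up to symmetry, just seven edges face a path of the second kind. We shorten these seven, and the slack in paths of the first kind pays for the change. They are the long edges of length below $1000$ in Table~\ref{tab:graph}.

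\begin{lemma}\label{lem:paths}
Every edge $a_ic_t$ of $G$ satisfies $d(a_i,c_{t-1})\ge 2.151\cdot\lambda(i,t)$.
\end{lemma}

\begin{proof}
By symmetry, assume $0\le i\le4$. Let $P$ be a path from $a_i$ to $c_{t-1}$. We show that its length is at least the \emph{target} $\lceil2.151\cdot\lambda(i,t)\rceil$, whose values are as follows.
\begin{center}
\small
\begin{tabular}{c|cccc|ccccccc}
$\lambda(i,t)$ & 400&464&484&508 & 861&890&925&945&1000&1042&1093\\
\hline
target & 861&999&1042&1093 & 1853&1915&1990&2033&2151&2242&2352
\end{tabular}
\end{center}
The path has an odd number of edges, and no two consecutive ones are short. If it has five or more edges, its length is at least $3\cdot400+2\cdot861=2922$. If it consists of three long edges, its length is at least $3\cdot861=2583$. Both numbers exceed every target, so three cases remain.

\medskip\noindent
\emph{Case 1: $P$ is a single edge.}
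The only two consecutive centers that are both adjacent to $a_i$ are $c_{i-1}$ and $c_i$, so $t=i$. For $i=0,\dots,4$, the length of $P$ is $1093$, $1042$, $861$, $1042$, $1000$, and the target is $1093$, $1042$, $861$, $1042$, $999$, respectively.

\medskip\noindent
\emph{Case 2: $P$ has three edges, two of which are short.}
Then $P=a_ic_ia_jc_j$ with $j=t-1$. Thus $j\in S_i\setminus\{i\}$, and $a_i$ is adjacent to $c_{j+1}$. Comparing the set $S_i$ with row $a_i$ of Table~\ref{tab:graph} leaves seven pairs $(i,j)$, and each meets its target.
\begin{center}
\begin{tabular}{ccrcc}
\toprule
$i$ & $j$ & \multicolumn{1}{c}{length of $P$} & $\lambda(i,j+1)$ & target\\
\midrule
0 & 1, 3 & $508+1042+484=2034$ & 945 & 2033\\
0 & 5 & $508+1042+508=2058$ & 945 & 2033\\
1 & 10 & $484+945+508=1937$ & 890 & 1915\\
2 & 0 & $400+945+508=1853$ & 861 & 1853\\
3 & 10 & $484+1000+508=1992$ & 925 & 1990\\
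4 & 0 & $464+945+508=1917$ & 890 & 1915\\
\bottomrule
\end{tabular}
\end{center}

\medskip\noindent
\emph{Case 3: $P$ has three edges, exactly one of which is short.}
The edges of length $861$ are $a_2c_1$, $a_7c_6$ and $a_{12}c_{11}$. They are disjoint and no edge joins two of them, so $P$ contains at most one. Hence $P$ has length at least
\[
400+861+890=2151.
\]
This settles all edges with $\lambda(i,t)\le1000$. For the two remaining lengths, note that $400$ and $861$ occur only at sites of type $2$. If $P$ avoids these sites, its short edge has length at least $464$ and its long edges have length at least $890$.
\begin{itemize}[leftmargin=*]
\item Let $\lambda(i,t)=1042$, with target $2242$. The edge $a_ic_t$ is one of $a_0c_{10}$, $a_1c_0$, $a_3c_0$ and $a_3c_2$. If $P$ avoids type $2$, its length is at least $464+890+890=2244$. Otherwise its second site has type $2$. Among the possible endpoints $c_9$, $c_{14}$ and $c_1$, only $c_1$ has such a neighbor, namely $a_2$. So $i=3$. The only common neighbor of $a_3$ and $a_2$ is $c_2$, and hence $P=a_3c_2a_2c_1$, of length $1042+400+861=2303$.

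\item Let $\lambda(i,t)=1093$, with target $2352$. Then $P$ runs from $a_0$ to $c_{13}$. This center has no neighbor of type $2$, and all its long edges have length $1000$. If the last edge of $P$ is long, then $P$ has length at least $464+890+1000=2354$. Otherwise $P$ consists of a long edge at $a_0$, a long edge at $a_{13}$, and the short edge $a_{13}c_{13}$. Its length is then at least $945+925+484=2354$.\qedhere
\end{itemize}
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha<2.151$ and consider any center $c_{t-1}$ of $I$. By Lemma~\ref{lem:paths}, every $i\in S_t$ satisfies
\[
\alpha\cdot d(a_i,c_t)\le\alpha\cdot\lambda(i,t)<2.151\cdot\lambda(i,t)\le d(a_i,c_{t-1}).
\]
So by Lemma~\ref{lem:majority}, at least $101$ of the $201$ agents $\alpha$-deviate from $\{c_{t-1}\}$ to $c_t$. Hence the $\alpha$-Droop core of $I$ is empty. Lemma~\ref{lem:copies} with $q=101$ gives a single instance, with $k=201$, whose $\alpha$-core is empty for all $\alpha<2.151$.
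\end{proof}

\section{Conclusion}

The lower bound $2.151$ follows from five rows of integers, a case analysis of three-edge paths, and a copying argument. We chose the lengths to keep the verification short, and we do not claim that the constant or the number of centers is optimal. The best factor achievable in general metrics lies in $[2.151,\,1+\sqrt2]$, and determining it remains open. It is also natural to ask whether instances with $k>1$ can give better bounds than copies of a single-center instance.

\begin{thebibliography}{9}

\bibitem[Aronov et~al.(2020)]{ABGH20}
B.~Aronov, M.~de Berg, J.~Gudmundsson, and M.~Horton.
On $\beta$-plurality points in spatial voting games.
arXiv:2003.07513, 2020.

\bibitem[Chen et~al.(2019)]{ChenEtal2019}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{Proceedings of ICML}, 2019.

\bibitem[Cookson et~al.(2026a)]{CDO26}
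B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering.
arXiv:2606.07285, 2026.

\bibitem[Cookson et~al.(2026b)]{CDO26b}
B.~Cookson, E.~Deltl, and Y.~Oh.
Optimally selecting representative agents from a metric space.
arXiv:2608.29097, 2026.

\bibitem[Filtser and Filtser(2020)]{FF20}
A.~Filtser and O.~Filtser.
Plurality in spatial voting games with constant $\beta$.
arXiv:2005.04799, 2020.

\bibitem[Kellerhals and Peters(2025)]{KP25}
L.~Kellerhals and J.~Peters.
Proportional clustering, the $\beta$-plurality problem, and metric distortion.
arXiv:2502.10068, 2025.

\bibitem[Micha and Shah(2020)]{MS20}
E.~Micha and N.~Shah.
Proportionally fair clustering revisited.
In \emph{Proceedings of ICALP}, 2020.

\end{thebibliography}

\end{document}
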